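# A short proof of the sample complexity of Rényi entropy estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the theorem of Acharya, Orlitsky, Suresh and Tyagi on estimating Rényi entropy, in the sharp form recently obtained by Wang. The upper bound converts Poisson counts exactly into absolute values of Gaussians and applies one convolution. The lower bound takes as its two priors the positive and negative parts of $\operatorname{Re}\,[e^{ix}(1-ix)^{-m}]$ and applies Cauchy's theorem twice. We need no best polynomial approximation, no separation of small from large probabilities, and no theorem converting matched moments into indistinguishability.

## 1. The theorem and its history

Fix $\alpha>0$ with $\alpha\ne1$. For a discrete distribution $p$, write
$$
P_s=\sum_i p_i^s,\qquad P=P_\alpha,\qquad H_\alpha(p)=\frac{\log P}{1-\alpha}.
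$$
Let $S_\alpha(k,\delta,\epsilon)$ be the least number of independent samples from which $H_\alpha(p)$ can be estimated within $\delta$, with failure probability less than $\epsilon$, for every $p$ on at most $k$ symbols. Put
$$
\beta=\max\{1,1/\alpha\},\qquad \gamma=|1-1/\alpha|.
$$
Logarithms are natural. Constants in $\lesssim$, $\gtrsim$ and $O(\cdot)$ depend only on $\alpha$.

**Theorem.** *Let*
$$
R=\begin{cases}
\dfrac{k^\gamma}{\delta^2}, & \alpha\in\{2,3,\dots\},\\[3mm]
\dfrac{k^\beta}{\delta^{1/\alpha}\log k}+\dfrac{k^\gamma}{\delta^2}, & \alpha\notin\mathbb Z,
\end{cases}
$$
*and let $0<\epsilon<1/2$.*

**(a)** *For all $k\ge2$ and $0<\delta\le1$, we have $S_\alpha(k,\delta,\epsilon)\lesssim R\log(1/\epsilon)$.*

**(b)** *There are $c,\delta_0,k_0>0$, depending only on $\alpha$ and $\epsilon$, such that $S_\alpha(k,\delta,\epsilon)\ge cR$ for all $k\ge k_0$ and $0<\delta\le\delta_0$.*

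### Previous results

The main theorem of Acharya, Orlitsky, Suresh and Tyagi [1] consists of the integer case above and two bounds for noninteger $\alpha$ and large $k$:

- an upper bound $O\big(k^\beta\log(1/\epsilon)/(\delta^{1/\alpha}\log k)\big)$ for fixed $\delta$;
- a lower bound of order $k^{\beta-\eta}$ for every $\eta>0$, with $\delta$ small depending on $\eta$.

Since $\gamma<\beta$, the Theorem contains all of these.

Wang [2] proved the sharp noninteger rate $R$. Adibi and Krysta [3] obtained sharp bounds at fixed accuracy that are uniform over $\alpha>1$. As in [1, 2], we keep $\alpha$ fixed.

### What is new

The rates are known. The contribution is the proof for noninteger orders, which is the hard part of the theorem.

| | Upper bound uses | Lower bound uses |
|---|---|---|
| [1], following [4, 5] for the upper bound | best polynomial approximation of $x^\alpha$; coefficient bounds; a second sample to choose between two estimators | Newton–Girard identities; zeros of exponential sums; Valiant's theorem on profiles [6] |
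| [2] | the same, plus a high-order Taylor bias correction | interpolation priors on a grid growing with $k$; the Poisson mixture lemma of [5] |
| [3] | polynomial and Gamma-function estimators; a pilot sample | interpolation priors; a mixed-Poisson expansion |
| Here | a Laplace transform identity; one convolution; Taylor's formula | one explicit function independent of $k$; Cauchy's theorem |

To my knowledge, the use of Lemma 1 for this problem and the construction in Lemma 3 are new. The other ideas have the following sources.

- Lemma 1 is the classical Poisson mixture representation of the noncentral chi-square law [7].
- The kernel in Lemma 2 is a deconvolution kernel [8]. Fourier smoothing of functionals of Gaussian means appears in [9, 10, 11].
- Lemma 3 is in the spirit of Stieltjes's examples for the moment problem [12]. For other complex-analytic bounds on Poisson mixtures, see [13].
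- Independent random weights with a background block, as in Section 3.3, follow [5, 2].
- The collision estimator in Section 2.1 is standard [14, 1, 15]. The family in Section 3.1 is essentially that of [1] and [16, Lemma A.1].

These citations are for credit only. The proofs below assume only textbook analysis and probability.

## 2. Upper bound

We have $P\ge k^{1-\alpha}$ if $\alpha>1$, and $P\ge1$ if $\alpha<1$. In both cases
$$
k/P\le k^{\alpha\beta}. \tag{1}
$$
If $\alpha>1$ and $0\le j\le\alpha$, monotonicity of norms gives $P_{2\alpha-j}\le P^{2-j/\alpha}$. Hence
$$
P_{2\alpha-j}\le k^{\gamma j}P^2. \tag{2}
$$
This also holds for $1/2<\alpha<1$ and $j=1$, since Hölder's inequality then gives $P_{2\alpha-1}\le k^\gamma P^{2-1/\alpha}$.

We construct an estimator $\widehat P$ of $P$ with small relative mean square error.

### 2.1 Integer orders

Take $n\ge\alpha k^\gamma$ samples. Let $\widehat P$ be the fraction of $\alpha$-element subsets of $\{1,\dots,n\}$ on which all samples are equal. Then $\mathbb E\widehat P=P$.

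Disjoint subsets give independent events. Two subsets sharing $j\ge1$ indices are both constant with probability $P_{2\alpha-j}$. The fraction of ordered pairs sharing $j$ indices is at most $\binom\alpha j(\alpha/n)^j$. So (2) gives
$$
\mathbb E\Big(\frac{\widehat P}{P}-1\Big)^2
\le\sum_{j=1}^\alpha\binom\alpha j\Big(\frac{\alpha k^\gamma}{n}\Big)^j
\lesssim\frac{k^\gamma}{n}. \tag{3}
$$

### 2.2 Noninteger orders

Let $Z$ be a standard normal variable, and put $r=2\alpha$.

**Lemma 1.** *Let $N\sim\operatorname{Poi}(\theta^2/2)$. Given $N$, let $Y$ be the square root of a chi-square variable with $2N+1$ degrees of freedom. Then $Y$ has the law of $|\theta+Z|$.*

*Proof.* For every $t\ge0$,
$$
\mathbb Ee^{-tY^2}=\mathbb E(1+2t)^{-N-1/2}
=(1+2t)^{-1/2}e^{-t\theta^2/(1+2t)}
=\mathbb Ee^{-t(\theta+Z)^2}.\qquad\square
$$

It therefore suffices to estimate $|\theta|^r$ by an even function of $\theta+Z$.

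**Lemma 2.** *For every $T\ge1$ there is an even function $g$ such that, for all $\theta\in\mathbb R$,*
$$
\big|\mathbb Eg(\theta+Z)-|\theta|^r\big|\lesssim T^{-r},
\qquad
\operatorname{Var}g(\theta+Z)\lesssim e^{2T^2}+D^2,
$$
*where $D=|\theta|^{r-1}$ if $r>1$, and $D=0$ otherwise.*

*Proof.* Let $f(x)=|x|^r$. Fix a smooth, real, even function $\varphi$ supported in $[-1,1]$ and equal to $1$ near $0$. Define real, even Schwartz functions $K_T$ and $W_T$ by their Fourier transforms:
$$
\widehat K_T(t)=\varphi(t/T),\qquad \widehat W_T(t)=e^{t^2/2}\varphi(t/T).
$$
Here $\widehat K(t)=\int e^{itu}K(u)\,du$. Set
$$
g=f*W_T.
$$
The convolution of $W_T$ with the standard normal density is $K_T$. Hence $\mathbb Eg(\theta+Z)=(f*K_T)(\theta)$.

Both bounds rest on one observation. For $s=\lceil r\rceil-1$, the derivative $f^{(s)}$ is a multiple of $|x|^{r-s}$ or of $\operatorname{sgn}(x)|x|^{r-s}$. It is therefore Hölder continuous with exponent $r-s\in(0,1]$. By Taylor's formula, $f(x-u)$ is a polynomial in $u$ plus $O(|u|^r)$, uniformly in $x$. Now let $\nu$ be a rapidly decaying signed measure whose Fourier transform vanishes near $0$. It annihilates polynomials, so
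$$
\|f*\nu\|_\infty\lesssim\int|u|^r\,d|\nu|(u). \tag{4}
$$

*Bias.* Apply (4) to $K_T(u)\,du$ minus the unit mass at $0$. Since $K_T(u)=TK_1(Tu)$, this gives $\|f*K_T-f\|_\infty\lesssim T^{-r}$.

*Variance.* For $q=0$ and $q=\lceil r\rceil+2$, Fourier inversion gives
$$
\sup_u|u^qW_T(u)|\le\big\|\widehat W_T^{(q)}\big\|_1\lesssim T^{q+1}e^{T^2/2}\lesssim e^{T^2}.
$$
Thus $\int|u|^r|W_T(u)|\,du\lesssim e^{T^2}$. Applying (4) to $W_T-W_1$ yields
$$
\|g-f*W_1\|_\infty\lesssim e^{T^2}.
$$
Next, $|f(\theta+v)-f(\theta)|\lesssim|v|^r+D|v|$. This follows from subadditivity if $r\le1$, and from the mean value theorem if $r>1$. Put $v=Z-u$ and integrate against the fixed Schwartz function $W_1(u)$, whose integral is $1$:
$$
|(f*W_1)(\theta+Z)-f(\theta)|\lesssim1+|Z|^r+D(1+|Z|).
$$
The last two displays give $\mathbb E\big(g(\theta+Z)-f(\theta)\big)^2\lesssim e^{2T^2}+D^2$, which bounds the variance. $\square$

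**The estimator.** Draw $\operatorname{Poi}(n)$ samples, so that the counts $N_i\sim\operatorname{Poi}(np_i)$ are independent. Take $T^2=1+\frac14\log k$, and define
$$
a_j=\mathbb E\,g\Big(\sqrt{\chi^2_{2j+1}}\Big),
\qquad
\widehat P=(2n)^{-\alpha}\sum_i(a_{N_i}-a_0).
$$

Put $\theta_i=\sqrt{2np_i}$, so that $\sum_i\theta_i^r=(2n)^\alpha P$. By Lemma 1, $a_{N_i}$ is a conditional expectation of a variable distributed as $g(\theta_i+Z)$. It therefore has the same mean and no larger variance. Also $|a_0|=|\mathbb Eg(Z)|\lesssim T^{-r}$. Summing the bounds of Lemma 2 gives
$$
\mathbb E\Big(\frac{\widehat P}{P}-1\Big)^2
\lesssim\frac{k^2T^{-4\alpha}+ke^{2T^2}}{n^{2\alpha}P^2}+\frac{P_{2\alpha-1}}{nP^2},
$$
where the last term is present only if $\alpha>1/2$. Since $e^{2T^2}\lesssim\sqrt k\lesssim kT^{-4\alpha}$, inequalities (1) and (2) yield
$$
\mathbb E\Big(\frac{\widehat P}{P}-1\Big)^2
\lesssim\Big(\frac{k^\beta}{n\log k}\Big)^{2\alpha}+\frac{k^\gamma}{n}. \tag{5}
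$$

### 2.3 Proof of (a)

Take $n=\lceil CR\rceil$ with $C=C(\alpha)$ large. By (3) or (5) and Markov's inequality, with probability at least $0.9$,
$$
|\widehat P/P-1|\le\tfrac12\min\{1,|1-\alpha|\}\,\delta.
$$
On this event, $(1-\alpha)^{-1}\log\widehat P$ is within $\delta$ of $H_\alpha(p)$.

Output $0$ instead if $\widehat P\le0$ or if the Poisson sample size exceeds $10n$. The latter has probability at most $0.1$. Thus $10n$ samples give success probability at least $0.8$. By Hoeffding's inequality, the median of $O(\log(1/\epsilon))$ independent runs fails with probability less than $\epsilon/2$.

To obtain a deterministic estimator, replace the output by its conditional median given the data. This at most doubles the failure probability. $\square$

**Remark.** As in [1], the estimator need not know $k$ when $\delta$ is fixed and $k$ is large. Unseen symbols contribute zero, and (5) used only $\log k\lesssim T^2\le1+\frac14\log k$. The choice $T^2=1+(\log n)/(8\beta)$ satisfies this, because $\sqrt k\le n\le k^{2\beta}$ in that regime. Given the table $(a_j)$, evaluating $\widehat P$ takes linear time.

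## 3. Lower bound

### 3.1 The term $k^\gamma/\delta^2$

This argument works for all $\alpha\ne1$ and even for all $\epsilon<1$.

Split the alphabet into a single symbol and a block of $k-1$ equally likely symbols. Put $\rho=(k-1)^{-\gamma}$. For $t\in[1,2]$, let $p^t$ give mass $t\rho$ to the single symbol if $\alpha>1$, and to the block if $\alpha<1$. The other part gets the remaining mass.

In both cases the power sum is a constant multiple of $t^\alpha+(1-t\rho)^\alpha$. For large $k$, $\rho$ is small, so the logarithmic derivative of this expression is bounded below by a positive constant. Hence, for some $B=B(\alpha)$,
$$
|H_\alpha(p^t)-H_\alpha(p^{t'})|\ge|t-t'|/B.
$$
On the other hand,
$$
\operatorname{KL}(p^t\|p^1)\le\chi^2(p^t\|p^1)=\frac{(t-1)^2\rho}{1-\rho}\le2(t-1)^2\rho.
$$
By Pinsker's inequality, the laws of $n$ samples from $p^t$ and $p^1$ are at total variation distance at most $(t-1)\sqrt{n\rho}$.

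Let $J=\lceil2/(1-\epsilon)\rceil$ and $t_j=1+3B\delta j$ for $1\le j\le J$. For small $\delta$ these points lie in $[1,2]$. The $J$ events that a valid estimator falls within $\delta$ of $H_\alpha(p^{t_j})$ are disjoint. So one of them has probability at most $(1-\epsilon)/2$ under $p^1$, but at least $1-\epsilon$ under its own $p^{t_j}$. Therefore $3B\delta J\sqrt{n\rho}\ge(1-\epsilon)/2$, and
$$
S_\alpha(k,\delta,\epsilon)\ge c(\alpha,\epsilon)\,k^\gamma/\delta^2. \tag{6}
$$
This proves (b) for integer $\alpha$.

### 3.2 Two fixed priors

**Lemma 3.** *Let $\alpha>0$ be a noninteger. There are nonnegative random variables $U_+$ and $U_-$, depending only on $\alpha$ and having finite moments of orders $2$ and $2\alpha$, such that*
$$
\mathbb EU_+=\mathbb EU_-,\qquad \mathbb EU_+^\alpha\ne\mathbb EU_-^\alpha.
$$
*Moreover, for every $L>0$, their Poisson mixtures satisfy*
$$
\operatorname{TV}\big(\operatorname{Poi}(U_+/L),\operatorname{Poi}(U_-/L)\big)\lesssim e^{-L/8}.
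$$

*Proof.* Fix an integer $m>4\alpha+5$, and let
$$
h(z)=\frac{e^{iz}}{(1-iz)^m},\qquad w(x)=\operatorname{Re}h(x)\quad(x\in\mathbb R).
$$
The function $w$ is even, and $w(0)=1$. The only pole of $h$ is at $-i$. For $z=x+iy$ with $y\ge0$, we have
$$
|h(z)|\le|z|^{-m},\qquad |h(z)|\le e^{-y}(1+x^2)^{-m/2}.
$$

*Rotate the contour.* For $s\in\{0,1,\alpha\}$, the first bound lets us move $\int_0^\infty z^{2s}h(z)\,dz$ to the positive imaginary axis. This produces a factor $i^{2s+1}$. Taking real parts,
$$
\int_{\mathbb R}|x|^{2s}w(x)\,dx=-2\sin(\pi s)\int_0^\infty\frac{y^{2s}e^{-y}}{(1+y)^m}\,dy. \tag{7}
$$
The case $s=0$ shows that the positive and negative parts $w_+$ and $w_-$ have the same integral $\kappa>0$. Let $X_\pm$ have density $w_\pm/\kappa$, and put $U_\pm=X_\pm^2$. The required moments are finite by the choice of $m$. The cases $s=1$ and $s=\alpha$ of (7) give the two claims about moments, because $\sin\pi=0$ and $\sin\pi\alpha\ne0$.

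*Shift the contour.* The entire functions $q_j(z)=e^{-z^2/L}(z^2/L)^j/j!$ satisfy
$$
\sum_{j\ge0}|q_j(z)|=e^{(|z|^2-\operatorname{Re}(z^2))/L}=e^{2y^2/L}\qquad(z=x+iy).
$$
The probabilities that the two mixtures assign to $j$ differ by $\kappa^{-1}\operatorname{Re}\int_{\mathbb R}q_jh$. The second bound on $h$ lets us move this integral to the line $\mathbb R+iy$, for any $y>0$. Summing absolute values over $j$ gives
$$
\operatorname{TV}\le\frac{e^{2y^2/L-y}}{2\kappa}\int_{\mathbb R}(1+x^2)^{-m/2}\,dx.
$$
Take $y=L/4$. $\square$

### 3.3 Proof of (b) for noninteger orders

We may assume $k^\beta/(\delta^{1/\alpha}\log k)\ge\delta^{-2}$, since otherwise (6) suffices. For a constant $A=A(\alpha)$ chosen below, put
$$
d=\lfloor k/2\rfloor,\qquad L=16\log k,\qquad\tau=A\delta,\qquad b=d^\beta\tau^{-1/\alpha}.
$$
Take $\delta\le1/A$. Then $\tau\le1$ and $b\ge d$, and our assumption gives $b\gtrsim\delta^{-2}\log k$.

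Let $\ell=d$ if $\alpha>1$, and $\ell=1$ if $\alpha<1$. Under hypothesis $\pm$, draw independent copies $U_1,\dots,U_d$ of $U_\pm$, and set
$$
v=\big(U_1,\dots,U_d,\underbrace{b/\ell,\dots,b/\ell}_{\ell}\big),\qquad p=v/\|v\|_1.
$$
This is a distribution on at most $k$ symbols.

**The entropies are separated.** Since $\ell(b/\ell)^\alpha=d/\tau$,
$$
(1-\alpha)H_\alpha(p)=\log\frac d\tau+\log\Big(1+\frac\tau d\sum_iU_i^\alpha\Big)-\alpha\log\Big(b+\sum_iU_i\Big). \tag{8}
$$
Define the number $H_\pm$ by replacing both sums in (8) by their means under hypothesis $\pm$. The last term is then the same under both hypotheses, and the middle terms differ by $\gtrsim\tau$. Fix $A$ large enough that
$$
|H_+-H_-|\ge5\delta.
$$
On $[0,\infty)$, the function $\log(1+x)$ is $1$-Lipschitz and $\log(b+x)$ is $(1/b)$-Lipschitz. Hence, under hypothesis $\pm$,
$$
\mathbb E\big(H_\alpha(p)-H_\pm\big)^2\lesssim\frac{\tau^2}{d}+\frac d{b^2}\le\frac{\tau^2}{d}+\frac1b\lesssim\frac{\delta^2}{\log k}.
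$$
So $|H_\alpha(p)-H_\pm|\le\delta$ with probability $1-o(1)$. Here and below, $o(1)$ is as $k\to\infty$, uniformly in $\delta$.

**The data are indistinguishable.** Given $v$, draw independent counts $N_i\sim\operatorname{Poi}(v_i/L)$. Under each hypothesis the counts are also unconditionally independent, and the last $\ell$ have the same law under both. By Lemma 3, the two laws of the count vector are at total variation distance
$$
O(de^{-L/8})=O(1/k). \tag{9}
$$

**Conclusion.** List each symbol $i$ exactly $N_i$ times, in uniformly random order. Given $v$ and the length of the list, its entries are independent samples from $p$. Given $v$, the length is Poisson with mean at least $b/L\ge d/L\to\infty$. By Chebyshev's inequality, it is at least $b/(2L)$ with probability $1-o(1)$.

Suppose a valid estimator uses $n\le b/(2L)$ samples. Run it on the first $n$ entries, and output $0$ if the list is too short. Under hypothesis $\pm$, the output is within $2\delta$ of $H_\pm$ with probability at least $1-\epsilon-o(1)$. These two intervals are disjoint, so the distance in (9) is at least $1-2\epsilon-o(1)$. This is a contradiction for large $k$. Therefore
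$$
S_\alpha(k,\delta,\epsilon)>\frac b{2L}\gtrsim\frac{k^\beta}{\delta^{1/\alpha}\log k}.
$$
Together with (6), this proves (b). $\square$
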